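# The multifractal spectrum of every geometric Lorenz attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Tian, Varandas and Wang computed the entropy of Birkhoff level sets and irregular sets for generic geometric Lorenz attractors and generic singular hyperbolic attractors. We solve this problem for every geometric Lorenz attractor, and for the singular hyperbolic attractors of a $C^1$-open and dense set of vector fields in any dimension. We also determine which invariant measures have generic points, and the entropy of the set of these points. The answer involves a regularised entropy $h^*$, which differs from the metric entropy for a dense set of Lorenz attractors. The main tool is a gluing theorem whose transition times are logarithmic in the distance to the singularities.

## 1. Introduction

Let $X$ be a $C^1$ vector field on a closed Riemannian manifold, with flow $\phi_t$. Write $x_t=\phi_t(x)$. An *attractor* is a transitive attracting set; we exclude single orbits. An attractor $\Lambda$ is *singular hyperbolic* if it has a dominated splitting $E^{ss}\oplus E^{cu}$, with $E^{ss}$ uniformly contracted, such that for some $C_0,\eta>0$
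$$|D\phi_tv\wedge D\phi_tw|\ge C_0^{-1}e^{\eta t}|v\wedge w|\qquad(v,w\in E^{cu}_x,\ t\ge0).\tag{1}$$
Geometric Lorenz attractors are those of [STVW, Definition 2.5], for $C^r$ vector fields with $r\ge2$.

We use the following notation.

- $\mathcal M$ is the set of invariant probability measures on $\Lambda$, and $h(\mu)$ is the metric entropy.
- $h_{\rm top}$ is Bowen's entropy of an arbitrary subset.
- $\mathcal E_t(x)=\frac1t\int_0^t\delta_{x_s}ds$, and $V(x)$ is the set of its limit points as $t\to\infty$.
- $G_K=\{x\in\Lambda:V(x)=K\}$, and $G_\mu=G_{\{\mu\}}$ is the set of generic points of $\mu$.
- $\mathrm{Tr}=\{x\in\Lambda:\omega(x)=\Lambda\}$.
- For $g\in C(\Lambda)$, $R_g(a)$ is the set where the time averages of $g$ tend to $a$, and $I_g$ is the set where they do not converge.

Call $g$ *nontrivial* if $\int g\,d\mu$ is not constant on $\mathcal M$. For all other $g$, the set $I_g$ is empty.

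### Previous results

Shi, Tian, Varandas and Wang [STVW, Theorems A and B] treat $C^r$-generic Lorenz attractors and $C^1$-generic singular hyperbolic attractors. For nontrivial $g$ they prove that $I_g$ is residual and has full entropy. For $a$ interior to $\{\int g\,d\mu:\mu\in\mathcal M\}$ they prove that $R_g(a)$ is dense and
$$h_{\rm top}(R_g(a))=\sup\Big\{h(\mu):\mu\in\mathcal M,\ \int g\,d\mu=a\Big\}.\tag{2}$$

The strongest later result I know is due to Huang, Tian, Wang and Zhao [HTWZ]. Again for generic attractors, they prove $h_{\rm top}(G_K\cap\mathrm{Tr}\cap U)=\inf_Kh$ for all nonempty compact connected $K\subset\mathcal M$ and nonempty open $U\subset\Lambda$. They also show that a dense set of Lorenz attractors carries a positive-entropy measure with no generic point.

Without genericity, the union of the sets $I_g$ over all $g$ is known to be residual [KLS] and of full entropy [BNRR] for geometric Lorenz flows.

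Put
$$\mathcal M_1=\{\mu\in\mathcal M:\mu(\mathrm{Sing})=0\},\qquad\mathcal P=\overline{\mathcal M_1}.$$
The entropy formulas of [STVW] and [HTWZ] rest on the equality $\mathcal P=\mathcal M$. This equality fails for a $C^r$-dense set of Lorenz attractors [STW, Theorem B]. To my knowledge, no general formula for level sets or generic points was known when it fails.

### New results

For $\mu\in\mathcal P$ define
$$h^*(\mu)=\sup\Big\{\limsup_nh(\nu_n):\nu_n\in\mathcal M_1,\ \nu_n\to\mu\Big\}.$$
This function is upper semicontinuous. It is concave because $\mathcal M_1$ is convex and $h$ is affine. Since $h$ is upper semicontinuous for the attractors considered here (Section 4), we have $h^*\le h$ on $\mathcal P$ and $h^*=h$ on $\mathcal M_1$.

A *slice* is a set $A=\{\mu\in\mathcal M:\int g_j\,d\mu=a_j\text{ for all }j\}$, given by finitely or countably many $g_j\in C(\Lambda)$. Its level set is
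$$R(A)=\bigcap_jR_{g_j}(a_j)=\{x:V(x)\subset A\}.$$
Both $R_g(a)$ and $G_\mu$ are of this form.

**Theorem A.** Let $\Lambda$ be any geometric Lorenz attractor, or any singular hyperbolic attractor of a vector field in a certain $C^1$-open and dense set. More generally, let $\Lambda$ be admissible in the sense of Section 2. Let $U\subset\Lambda$ be nonempty and relatively open, and let $A$ be a slice.

1. If $A\cap\mathcal P\ne\emptyset$, then $R(A)$ is dense and
$$h_{\rm top}(R(A)\cap U)=\max_{A\cap\mathcal P}h^*.$$
2. If $A\cap\mathcal P=\emptyset$, then for $x\in R(A)$ every measure in $V(x)$ is carried by the singularities $\sigma$ with $\delta_\sigma\in A$. Thus $R(A)$ is empty if there is no such singularity, and has zero entropy otherwise.
3. If $K\subset\mathcal P$ is nonempty, compact and connected, then $G_K\cap\mathrm{Tr}\cap U\neq\emptyset$ and
$$\inf_Kh^*\le h_{\rm top}(G_K\cap\mathrm{Tr}\cap U)\le\inf_Kh.$$
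4. The set $I=\bigcap\{I_g:g\text{ nontrivial}\}$ is residual, and $h_{\rm top}(I\cap U)=h_{\rm top}(\Lambda)$.

For $g\in C(\Lambda)$ write $[a_-,a_+]=\{\int g\,d\mu:\mu\in\mathcal P\}$.

**Corollary B.** For the same attractors:

1. For $a_-<a<a_+$,
$$h_{\rm top}(R_g(a))=\sup\Big\{h(\nu):\nu\in\mathcal M_1,\ \int g\,d\nu=a\Big\}.$$
Moreover, $R_g(a)\ne\emptyset$ if and only if $a\in[a_-,a_+]\cup g(\mathrm{Sing}\cap\Lambda)$.
2. A measure $\mu\in\mathcal M$ has a generic point if and only if $\mu\in\mathcal P$ or $\mu$ is the Dirac mass at a singularity. For $\mu\in\mathcal P$ we have $h_{\rm top}(G_\mu)=h^*(\mu)$.
3. Formula (2) holds for all $g$ and all interior $a$ if and only if $\delta_\sigma\in\mathcal P$ for every singularity $\sigma\in\Lambda$. In that case $\mathcal P=\mathcal M$ and $h^*=h$.

By item 3, Theorem A contains Theorems A and B of both [STVW] and [HTWZ]. The next theorem shows that replacing $\mathcal M$ by $\mathcal P$ does not suffice to repair (2).

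**Theorem C.** For every $r\ge2$, a $C^r$-dense set of geometric Lorenz attractors has a measure $\mu\in\mathcal P$ with $h^*(\mu)=0<h(\mu)$. Thus $\mu$ has positive entropy, while its generic points form a dense set of zero entropy. For each of these attractors there are $g$ and an open interval of values $a\in(a_-,a_+)$ with
$$h_{\rm top}(R_g(a))<\sup\Big\{h(\xi):\xi\in\mathcal P,\ \int g\,d\xi=a\Big\}.$$

We do not treat the large deviation results of [STVW], or non-attracting homoclinic classes.

**Method and credit.** The earlier proofs work inside horseshoes. We instead glue orbit segments that may pass arbitrarily close to the singularities (Theorem 2), and we use this for upper as well as lower bounds.

Specification for selected families of segments appears in [PYY2]. Lemma 5 is a quantitative form of the growth of centre-unstable discs in [CY]. Measuring sizes relative to the flow speed goes back to Liao. The lower bounds follow the scheme of [TV] and [PS]. A regularisation similar to $h^*$ occurs in [CRT]. Section 7 builds on [STW] and on the bound periods of [BC].

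## 2. Admissible attractors

A singular hyperbolic attractor $\Lambda$ is *admissible* if its singularities are hyperbolic and it contains a hyperbolic periodic orbit $\gamma$ such that:

- **(H1)** $\Lambda$ is the homoclinic class of $\gamma$;
- **(H2)** for every nonsingular $x\in\Lambda$, the strong stable manifold $W^{ss}(x)$ meets $W:=W^u(\gamma)$.

Since $\Lambda$ is attracting, $W\subset\Lambda$. The manifold $W$ is tangent to $E^{cu}$, so the intersections in (H2) are transverse. Local strong stable discs vary continuously in the $C^1$ topology with the point and the vector field. Hence
$$Z=\{x\in\Lambda:W^{ss}(x)\cap W=\emptyset\}$$
is closed and invariant.

We recall the structure of a geometric Lorenz attractor [STW, Sections 2 and 3.1]. It has one singularity $\sigma$, with exponents $\lambda_1<\lambda_2<0<-\lambda_2<\lambda_3$. Every nonsingular orbit meets a cross-section $\Sigma=[-1,1]^2$. The return map is
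$$P(x,y)=(f(x),H(x,y)),\qquad x\ne0,$$
where $f(0^\pm)=\mp1$, $|f|<1$, $f'>\sqrt2$, and both partial derivatives of $H$ have supremum norm less than $1$. The line $\{x=0\}$ lies in $W^s_{\rm loc}(\sigma)$. The vertical segment through $z$ lies in $\bigcup_t\phi_tW^{ss}(z)$. The forward $f$-images of any interval cover $(-1,1)$.

**Proposition 1.** Every geometric Lorenz attractor is admissible. For a $C^1$-open and dense set of vector fields, every singular hyperbolic attractor is admissible.

*Proof.* For Lorenz attractors, (H1) is [STVW, Proposition 2.6]. The set $W\cap\Sigma$ contains a curve projecting onto an interval, so it meets every vertical segment with $|x|<1$. Every nonsingular orbit meets such a segment. This gives (H2).

For the second assertion we use two results of Crovisier and Yang.

- On an open and dense set $\mathcal U_0$, every singular hyperbolic attractor is robustly transitive and is the homoclinic class of each of its periodic orbits [CY, Theorems A and B]. We may assume that all singularities are hyperbolic on $\mathcal U_0$.
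- On a residual set $\mathcal G$, if such an attractor contains a singularity, then $Z\subset\bigcup_\sigma W^u(\sigma)$, and $Z\cap W^s(\sigma)\subset\{\sigma\}$ for every singularity $\sigma$ [CY, Theorem 3.1 and Lemma 3.2].

An attractor without singularities is hyperbolic, and then (H2) follows from the local product structure.

Suppose that $X\in\mathcal G\cap\mathcal U_0$, that $\Lambda$ contains a singularity, and that $x\in Z$ is nonsingular. Since $\omega(x)\subset Z$, the set $\omega(x)$ contains a singularity $\sigma$. By hyperbolicity of $\sigma$, either $x$ or a point of $\omega(x)$ lies in $W^s(\sigma)\setminus\{\sigma\}$. This is a contradiction, so (H2) holds.

Admissibility persists under small perturbations in $\mathcal U_0$. Indeed, every nonsingular orbit of the perturbed attractor has a point outside a fixed small neighbourhood of the singularities. That point is close to a fixed compact subset of $\Lambda\setminus\mathrm{Sing}$, near which the transverse intersections persist.

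Locally in $\mathcal U_0$ there are finitely many singularities, each with a continuation. For each of them, the set of vector fields for which it lies in a singular hyperbolic attractor is open. We have shown that this attractor is admissible on an open and dense subset of that set. So the exceptional vector fields form a nowhere dense set. ∎

From now on $\Lambda$ is admissible. By (H1), $W$ is dense in $\Lambda$. In particular $X(x)\in E^{cu}_x$ on $\Lambda$.

## 3. Gluing with logarithmic cost

Rescale the metric so that $|X|\le1$, and fix $L\ge\max(1,\|\nabla X\|)$. Then $|X|$ is $L$-Lipschitz, $\|D\phi_t\|\le e^{L|t|}$, and $|X(x_t)|\ge e^{-L|t|}|X(x)|$. The letter $C$ denotes constants that may change from line to line.

### 3.1. Neighbourhoods of the singularities

Let $\sigma\in\Lambda$ be a singularity. Its unstable space $E^u_\sigma$ lies in $E^{cu}_\sigma$. By (1), any two exponents on $E^{cu}_\sigma$, counted with multiplicity, have positive sum. So $E^u_\sigma\neq0$, and there are $0<b<a$, depending on $\sigma$, such that all exponents on $E^{cu}_\sigma$ exceed $-b$ and all exponents on $E^u_\sigma$ exceed $a$.

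In a chart, write $W^s_{\rm loc}(\sigma)$ as the graph of $\psi:E^s_\sigma\to E^u_\sigma$, and put $\Delta(z)=z^u-\psi(z^s)$. Let $F$ be one coordinate of $\Delta$.

Fix $c_0>0$ so small that $\{z\in\Lambda:|X(z)|\le2c_0\}$ is a disjoint union of small neighbourhoods $O_\sigma$ with the following properties.

- The only complete orbit in $O_\sigma$ is $\sigma$.
- $\|DF|_{E^{cu}}\|\ge2c_1$ on $O_\sigma$, for some $c_1>0$.
- Along orbit segments in $O_\sigma$,
$$|X(z_s)|\ge C^{-1}e^{-bs}|X(z)|,\qquad|X(z_s)|\ge C^{-1}e^{as}|\Delta(z)|.\tag{3}$$

To obtain (3), choose $s_0$ such that the conorm of $D\phi_{s_0}(\sigma)$ exceeds $e^{-bs_0}$ on $E^{cu}_\sigma$ and exceeds $e^{as_0}$ on $E^u_\sigma$. The first inequality follows by continuity of $E^{cu}$ and iteration, since $X(z_s)=D\phi_sX(z)$. For the second, use the $C^1$ coordinates $(z^s,\Delta)$. The flow preserves $\{\Delta=0\}$, so the mean value theorem gives $|\Delta\circ\phi_{s_0}|\ge e^{as_0}|\Delta|$ near $\sigma$. Now iterate, and use $|\Delta(z)|\le Cd(z,\sigma)\le C|X(z)|$.

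Put
$$\Lambda_0=\{x\in\Lambda:|X(x)|\ge c_0\}.$$
Every nonsingular orbit of $\Lambda$ meets the relative interior of $\Lambda_0$. By compactness we also have:

**(S)** For every $\varepsilon>0$ there is $s(\varepsilon)$ such that any orbit segment in $O_\sigma$ is $\varepsilon$-close to $\sigma$, except during an initial and a final time interval of length $s(\varepsilon)$.

### 3.2. Statement

For nonsingular $x$, define the minimal speed and the *cost* of the segment $(x,t)$ by
$$m(x,t)=\min_{0\le s\le t}|X(x_s)|,\qquad\kappa(x,t)=\log\frac{2+t}{m(x,t)}.$$
For $x\in\Lambda_0$ and $t\ge1$ we have $1\le\kappa(x,t)\le Ct$.

Decrease $\eta$ so that local strong stable discs are contracted at rate at least $\eta$.

**Theorem 2.** There is a constant $C$, and for each nonempty open $U\subset\Lambda$ a constant $C_U$, with the following property. For every sequence $(x^i,t_i)\in\Lambda_0\times[1,\infty)$ there are $y\in U$ and times $S_i$ such that
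$$0\le S_1\le C_U,\qquad0\le S_{i+1}-S_i-t_i\le C\kappa(x^i,t_i),\tag{4}$$
$$d(y_{S_i+s},x^i_s)\le Ce^{-\eta s}+1/t_i\qquad(0\le s\le t_i),\tag{5}$$
$$|X(y_{S_i})|\ge1/C.\tag{6}$$

The proof takes place in $W$, with its intrinsic metric $d_W$ and its manifold topology. Let $B^W(x,r)$ be the closed ball. The space $W$ need not be complete. Call $B^W(x,r)$ *good* if it is compact and $r\le|X(x)|/(2L)$. On a good ball the speed lies between $\frac12|X(x)|$ and $\frac32|X(x)|$.

The *flux* of a piecewise $C^1$ path $c$ is $\int|c'\wedge X|$.

### 3.3. Growth of balls

**Lemma 3 (pulling back).** There are $\varepsilon_1,C_1>0$ with the following property. Let $x\in W$, $t\ge0$ and $m=m(x,t)$. Let $c$ be a path in $W$ starting at $x_t$, of length $\ell\le\varepsilon_1m^2$. Then for $0\le s\le t$ the path $c_s=\phi_{s-t}\circ c$ satisfies
$$\operatorname{length}(c_s)\le C_1\ell m^{-2}|X(x_s)|,\qquad\operatorname{flux}(c_s)\le C_0e^{-\eta(t-s)}\ell.$$

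*Proof.* The flux bound is (1).

For the length, consider first $z\in W$ with $m(z,t)\ge m/2$, and $v\in T_zW$. Write
$$v_s=D\phi_sv=\alpha_sX(z_s)+n_s,\qquad n_s\perp X(z_s).$$
Both $v_s$ and $X(z_s)$ solve the covariant equation $\dot v=Jv$, where $J=\nabla X$. Differentiating $\alpha=\langle v,X\rangle/|X|^2$ gives
$$\dot\alpha=\frac{\langle Jn,X\rangle+\langle n,JX\rangle}{|X|^2},\qquad\text{so}\qquad|\dot\alpha|\le2L\frac{|n|}{|X|}.$$
By (1),
$$\frac{|n_s|}{|X(z_s)|}=\frac{|v_s\wedge X(z_s)|}{|X(z_s)|^2}\le4C_0m^{-2}e^{-\eta(t-s)}|v_t|.$$
Also $|\alpha_t|\le2|v_t|/m$. Integrating $\dot\alpha$ over $[s,t]$, we obtain
$$|v_s|\le C'm^{-2}|v_t|\,|X(z_s)|,\qquad C'=2+4C_0+8C_0L/\eta.\tag{7}$$

Put $C_1=2C'$ and $\varepsilon_1=1/(4LC_1)$. Take the maximal initial part of $c$ on which $|X(c_s(\cdot))|/|X(x_s)|\in[\frac12,2]$ for all $s\in[0,t]$. On this part, (7) gives the claimed length bound. Since $|X|$ is $L$-Lipschitz, the ratio then lies in $[\frac34,\frac54]$. By continuity, this part is the whole path. ∎

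**Lemma 4 (leaving a singularity).** There is $\beta\in(0,\frac12)$ with the following property. For every good ball $B^W(x,r)$ there are $y\in B^W(x,r)$ and $0\le u\le C\log(1/r)$ such that
$$y_u\in\Lambda_0,\qquad m(y,u)\ge C^{-1}|X(x)|\,r^\beta.$$

*Proof.* Choose $\beta<\frac12$ larger than all the numbers $b/(a+b)$. If $x\in\Lambda_0$, take $y=x$ and $u=0$.

Otherwise the ball lies in some $O_\sigma$. The function $F-c_1d_W(x,\cdot)$ attains its maximum on the ball. It cannot do so at distance less than $r$ from $x$, since the gradient of $F|_W$ has norm at least $2c_1$. Hence $F$ varies by at least $c_1r$ on the ball. So some $y$ in the ball has $|\Delta(y)|\ge r/C$.

Let $u\geq 0$ be the first time at which $y_u\in\Lambda_0$. By (3), up to that time
$$|X(y_s)|\ge C^{-1}\max\big(e^{-bs}|X(x)|,\ e^{as}r\big).$$
The second term shows that $u\le C\log(1/r)$. The geometric mean of the two terms, with weights $\frac a{a+b}$ and $\frac b{a+b}$, is independent of $s$ and is at least $|X(x)|r^\beta$. ∎

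**Lemma 5 (growth).** There is $r_0>0$ such that, for every good ball $B=B^W(x,r)$, the set $\phi_{[0,C\log(1/r)]}(B)$ contains a compact ball of radius $r_0$.

*Proof.* We begin with a flow box estimate. There are $\varepsilon_2,C_2>0$ such that the following holds.

$(*)$ If $y\in W$ and $|X(y)|\ge c_0/2$, then every path $c$ in $W$ from $y$ of length at most $\varepsilon_2$ ends in $\phi_{[-1,1]}B^W(y,C_2\operatorname{flux}(c))$.

To see this, let $\pi$ be the projection along orbits onto the normal disc at $y$, in a flow box of uniform size. Its derivative is uniformly bounded and kills $X$, so $|D\pi\,v|\le C_2|v\wedge X|$. The path $\pi\circ c$ lies in $W$, which proves $(*)$.

Since $\beta<\frac12$, we can fix $q>0$ with
$$2Lq+2\beta(1+Lq)+\eta q<1.\tag{8}$$
Suppose first that $x\in\Lambda_0$ and $r\le r_0$, where $r_0\le c_0/(2L)$ is small. We show how to pass from radius $r$ to radius $r'=r^{1-\eta q/2}$.

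Put $S=q\log(1/r)$, which is at least $1$ if $r_0$ is small. Then $|X(x_S)|\ge c_0r^{Lq}$, and $\phi_SB^W(x,r/2)$ contains the good ball $B^W(x_S,\frac12r^{1+Lq})$. Apply Lemma 4 to this ball. We obtain $y\in B^W(x,r/2)$ and $t\in[S,C\log(1/r)]$ with
$$y_t\in\Lambda_0,\qquad m(y,t)\ge C^{-1}r^{Lq+\beta(1+Lq)}.$$
By (8), $r'/m(y,t)^2\le Cr^{\eta q/2}$.

If $r_0$ is small, Lemma 3 therefore applies to every path from $y_t$ of length at most $2r'$. Its pull-back by $\phi_{-t}$ has length at most $\varepsilon_2$ and flux at most
$$2C_0e^{-\eta S}r'=2C_0r^{1+\eta q/2}\le r/(2C_2).$$
By $(*)$,
$$B^W(y_t,r')\subset\phi_{[0,t+1]}B^W(x,r).$$
The right side is compact in $W$, so the ball on the left is compact.

Repeat this step until the radius is at least $r_0$. The numbers $\log(1/r)$ decrease geometrically, so the total time is at most $C\log(1/r)$.

For a general good ball, first apply Lemma 4 to $B^W(x,r/2)$. Then $\phi_uB$ contains $B^W(y_u,e^{-Lu}r/2)$. This ball has centre in $\Lambda_0$ and radius at least $r^C$. Either its radius is at least $r_0$, or the previous case applies. ∎

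### 3.4. Connections

Write $x\sim_\zeta y$ if $d(x_s,y_s)\le\zeta e^{-\eta s}$ for all $s\ge0$. We use three standard consequences of transversality.

**(T1)** Given $r,\zeta>0$, there is $\delta>0$ with the following property. If $B^W(x,r)$ is compact, $z\in\Lambda$ and $d(x,z)\le\delta$, then $y\sim_\zeta z$ for some $y\in B^W(x,r)$.

Indeed, $E^{cu}$ is uniformly continuous. So the compact ball contains a graph of small slope over a disc of uniform radius in $E^{cu}_x$. For small $\delta$ this graph meets $W^{ss}_{\rm loc}(z)$ close to $z$.

**(T2)** Let $D'\subset W$ be compact, $p\in W\cap W^s(\gamma)$, and $\delta,\zeta>0$. There is $T$ such that for every $z\in D'$ there are $z'\in B^W(p,\delta)$ and $\tau\in[0,T]$ with $z'_\tau\sim_\zeta z$.

Indeed, by the inclination lemma, the forward orbit of $B^W(p,\delta)$ contains discs arbitrarily $C^1$-close to a disc around any given point of $W$. These meet the local strong stable manifolds of all nearby points. Finitely many such discs suffice for $D'$.

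**(T3)** There are a compact set $D\subset W$ and $R>0$ such that every $x\in\Lambda_0$ satisfies $w\sim_Rx$ for some $w\in D$.

This follows from (H2), the persistence of transverse intersections, and the compactness of $\Lambda_0$.

**Lemma 6.** Let $D'\subset W$ be compact and $\zeta>0$. There is $C$ with the following property. For every good ball $B^W(x,r)$ and every $z\in D'$, there are $y\in B^W(x,r)$ and $0\le\tau\le C\log(1/r)$ with $y_\tau\sim_\zeta z$.

*Proof.* Take $\delta$ from (T1) for $r_0$ and $\zeta/2$. By (H1), some finite subset of $W\cap W^s(\gamma)$ is $\delta/2$-dense in $\Lambda$.

Let $B^W(x',r_0)$ be the ball given by Lemma 5. Choose $p$ in the finite set with $d(p,x')\le\delta/2$. By (T2) there are $z'\in B^W(p,\delta/2)$ and a uniformly bounded $\tau'$ with $z'_{\tau'}\sim_{\zeta/2}z$. By (T1) there is $y'\in B^W(x',r_0)$ with $y'\sim_{\zeta/2}z'$. Then $y'_{\tau'}\sim_\zeta z$, and $y'$ is reached from $B^W(x,r)$ within time $C\log(1/r)$. ∎

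### 3.5. Proof of Theorem 2

Choose $\rho>0$ such that the closed $\rho$-neighbourhood $D'$ of $D$ in $W$ is compact. Choose $\zeta$ so that $\zeta'=\zeta/(1-e^{-\eta})$ satisfies $L\zeta'\le\frac12\min_{D'}|X|$. Fix a good ball $B_0\subset U$. Put $\kappa_i=\kappa(x^i,t_i)$.

By (T3), choose $w^i\in D$ with $w^i\sim_Rx^i$. If $LRe^{-\eta s}\le m(x^i,t_i)/2$ and $s\le t_i$, then $|X(w^i_s)|\ge m(x^i,t_i)/2$. The remaining times $s\in[0,t_i]$ satisfy $s\le C\kappa_i$, and there $|X(w^i_s)|\ge e^{-Ls}\min_D|X|$. Hence
$$m(w^i,t_i)\ge e^{-C\kappa_i}.$$

Let $B_i=B^W(w^i_{t_i},r_i)$, where $r_i=\varepsilon_3m(w^i,t_i)^2/t_i$ and $\varepsilon_3$ is a small constant. By Lemma 3, every $z\in\phi_{-t_i}B_i$ satisfies
$$d_W(z_s,w^i_s)\le\min(\rho,1/t_i)\qquad(0\le s\le t_i).\tag{9}$$
In particular $\phi_{-t_i}B_i\subset D'$. So $B_i$ is a good ball, and $\log(1/r_i)\le C\kappa_i$.

Fix $n$ and put $z^n=w^n$. For $i=n-1,\dots,1$, Lemma 6 gives $z^i\in\phi_{-t_i}B_i$ and $0\le\tau_i\le C\kappa_i$ with
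$$z^i_{t_i+\tau_i}\sim_\zeta z^{i+1}.$$
It also gives $y\in B_0$ and $0\le S_1\le C_U$ with $y_{S_1}\sim_\zeta z^1$.

Put $S_{i+1}=S_i+t_i+\tau_i$. Since $t_i\ge1$ and $\zeta'e^{-\eta}+\zeta=\zeta'$, induction gives $y_{S_i}\sim_{\zeta'}z^i$ for $i\le n$. Together with (9), this proves (5) for $i\le n$. The choice of $\zeta$ gives (6).

Finally let $n\to\infty$, and take a diagonal subsequence along which $y\in B_0$ and all the $S_i$ converge. Conditions (4)–(6) pass to the limit. ∎

## 4. Entropy of glued orbits

Let $B_t(x,\varepsilon)=\{y\in\Lambda:d(x_s,y_s)\le\varepsilon\text{ for }0\le s\le t\}$. We use three known facts. They pass from time maps to flows in the usual way.

**(E1)** If every $y\in Y$ has a measure $\mu\in V(y)$ with $h(\mu)\le H$, then $h_{\rm top}(Y)\le H$ ([B2, Theorem 2]; see [STVW, Section 5.2] for flows).

**(E2)** The map $\phi_1|_\Lambda$ is entropy expansive [PYY1, Theorem A]. Hence $h$ is upper semicontinuous. By [B1, Proposition 2.2], there is also $\varepsilon_*>0$ with the following property. For all $\varepsilon,\delta>0$, every ball $B_t(x,\varepsilon_*)$ is covered by $C(\varepsilon,\delta)e^{\delta t}$ balls $B_t(\cdot,\varepsilon)$.

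**(E3)** Let $\nu$ be ergodic, $\nu(Y)>0$ and $\delta>0$. For small $\varepsilon$ and all large $t$, at least $e^{t(h(\nu)-\delta)}$ balls $B_t(\cdot,\varepsilon)$ are needed to cover $Y$ [K, Theorem 1.1].

On signed measures we use the norm
$$\|\xi\|=\sup\Big\{\Big|\int u\,d\xi\Big|:\|u\|_\infty\le1,\ \operatorname{Lip}u\le1\Big\}.$$
It induces the weak* topology on probability measures. By (4) and (5), a glued orbit satisfies
$$\Big\|\int_{S_i}^{S_i+t_i}\delta_{y_s}ds-t_i\mathcal E_{t_i}(x^i)\Big\|\le C,\qquad\Big\|\int_{S_i+t_i}^{S_{i+1}}\delta_{y_s}ds\Big\|\le C\kappa(x^i,t_i).\tag{10}$$

A *block* at scale $\varepsilon$ is a pair $(E,t)$, where $t\ge\max(1,10/\varepsilon)$ and $E\subset\Lambda_0$ is nonempty and $(t,\varepsilon)$-separated. Its *length* is $t$ and its *cost* is $\max_{x\in E}\kappa(x,t)$.

**Lemma 7.** Let $(E_i,t_i)$ be blocks at scale $\varepsilon$, with costs $\kappa_i$. For each $\omega\in\prod_iE_i$ choose a point $y(\omega)\in U$ by Theorem 2. The set $Y$ of these points satisfies
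$$h_{\rm top}(Y)\ge\liminf_{n\to\infty}\frac{\sum_{i\le n}(\log\#E_i-C\kappa_i)}{\sum_{i\le n+1}(t_i+C\kappa_i)},$$
where $C$ depends on $\varepsilon$ but not on the blocks.

*Proof.* Put $T_n=C_U+\sum_{i\le n}(t_i+C\kappa_i)$, so that $S_{n+1}\le T_n$. Consider a ball $B_T(p,\varepsilon/10)$ with $T\ge T_n$. We count the prefixes $(\omega_1,\dots,\omega_n)$ of sequences for which $y(\omega)$ lies in this ball.

By (4), the vector $(\lfloor10S_i/\varepsilon\rfloor)_{i\le n}$ takes at most $C'_U\prod_{i\le n}C\kappa_i$ values. Suppose that $\omega$ and $\omega'$ give the same vector, and that both points lie in the ball. Fix $s_1$ with $Ce^{-\eta s_1}\le\varepsilon/10$, where $C$ is the constant in (5). For $i\le n$ and $s_1\le s\le t_i$,
$$d(\phi_s\omega_i,\phi_s\omega_i')\le\tfrac{4\varepsilon}{10}+\tfrac{2\varepsilon}{10}+\tfrac{\varepsilon}{10}<\varepsilon.$$
The three terms come from (5), from the ball, and from the time shift.

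So, for a given vector, the possible values of $\omega_i$ form an $(s_1,\varepsilon)$-separated set. Such a set has bounded cardinality. Hence there are at most $C'_U\exp(C\sum_{i\le n}\kappa_i)$ prefixes.

Give $\prod E_i$ the product of the uniform measures. Let $H>0$ be smaller than the right side of the lemma. If $T_n\le T<T_{n+1}$ and $n$ is large, the sequences $\omega$ with $y(\omega)\in B_T(p,\varepsilon/10)$ lie in cylinders of total measure at most $C''_Ue^{-HT}$.

Therefore every cover of $Y$ by balls $B_{T^{(j)}}(p_j,\varepsilon/10)$, with all $T^{(j)}$ large, has $\sum_je^{-HT^{(j)}}\ge1/C''_U$. This gives $h_{\rm top}(Y)\ge H$. ∎

**Lemma 8.** Let $\nu\in\mathcal M_1$ be ergodic and $\delta>0$. For every large $t$ there is a block $(E,t)$ at scale $\varepsilon_*$, of cost at most $\delta t$, such that
$$\log\#E\ge t(h(\nu)-\delta),\qquad\|\mathcal E_t(x)-\nu\|\le\delta\quad(x\in E).$$

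*Proof.* The derivative $\frac d{ds}\log|X(x_s)|$ is a bounded measurable function of $x_s$. By Birkhoff's theorem, $\frac1s\log|X(x_s)|$ converges almost everywhere. By recurrence the limit is $0$. Hence $\kappa(x,t)=o(t)$ almost everywhere.

Also $\nu(\Lambda_0)>0$, since every nonsingular orbit meets the relative interior of $\Lambda_0$. By Egorov's theorem there is $Y\subset\Lambda_0$ of positive measure on which $\kappa(x,t)/t\to0$ and $\mathcal E_t(x)\to\nu$ uniformly. Let $E$ be a maximal $(t,\varepsilon_*)$-separated subset of $Y$. The bound on $\#E$ follows from (E2) and (E3). ∎

## 5. Lower bounds

### A common construction

Let $\nu_j=\frac1{q_j}\sum_{l=1}^{q_j}\nu_{j,l}$ for $j\geq1$, where each $\nu_{j,l}\in\mathcal M_1$ is ergodic. Apply Lemma 8 with $\delta=1/j$ to get a block for each $\nu_{j,l}$, with a common length $u_j\ge j$.

A *round of type $j$* is the list of these $q_j$ blocks. *Stage $j$* repeats this round until the total length $N_j$ of the stage satisfies
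$$N_j\ge j\,(q_{j+1}u_{j+1}+N_1+\dots+N_{j-1}).\tag{11}$$
After stage $j$ we insert one *extra block* $(\{p^j\},\ell_j)$, specified below. Let $Y\subset U$ be the set that Lemma 7 associates with the whole sequence of blocks.

The total cost of stage $j$ is at most $N_j/j$. By (11), the length of each round is negligible compared with the total length preceding it.

### Proof of Theorem A(3)

The upper bound follows from (E1).

Put $H=\inf_Kh^*$. Since $K$ is compact and connected, it contains a sequence $\mu_j$ with $\|\mu_{j+1}-\mu_j\|\to0$, every tail of which is dense in $K$. By the definition of $h^*$ and the ergodic decomposition of entropy, we can choose $\nu_j$ as above with
$$\|\nu_j-\mu_j\|\le1/j,\qquad h(\nu_j)\ge H-1/j.$$
Fix $p\in\mathrm{Tr}\cap\Lambda_0$, and take $p^j=p$ and $\ell_j=u_j$. This extra block has length and cost $O(u_j)=o(N_j)$.

In the notation of Lemma 7, we then have
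$$t_{n+1}+\sum_{i\le n+1}\kappa_i=o\Big(\sum_{i\le n}t_i\Big),\qquad\sum_{i\le n}\log\#E_i\ge(H-o(1))\sum_{i\le n}t_i.$$
Hence $h_{\rm top}(Y)\ge H$.

Let $y\in Y$, and let $T$ lie between the ends of stages $j$ and $j+1$. By (10) and (11), $\mathcal E_T(y)$ is within $o(1)$ of a convex combination of $\nu_j$ and $\nu_{j+1}$. It is therefore within $o(1)$ of $\mu_j$. So $V(y)=K$.

Let $z$ be a limit of the positions of $y$ at the starts of the extra blocks. By (5), $d(z_s,p_s)\le Ce^{-\eta s}$ for all $s\geq0$. So $\omega(y)\supset\omega(z)=\Lambda$. Thus $Y\subset G_K\cap\mathrm{Tr}\cap U$. ∎

Taking $K=\{\mu\}$ with $\mu\in A\cap\mathcal P$ proves the density and the lower bound in Theorem A(1).

### Proof of Theorem A(4)

Every ergodic measure has a generic point in $\Lambda_0$. This is clear for measures in $\mathcal M_1$. For $\delta_\sigma$, take points of $W$ converging to $\sigma$, and follow each backwards until it first meets $\Lambda_0$. These times are finite and tend to infinity. A limit of the resulting points lies in $\Lambda_0$, and its forward orbit stays in $O_\sigma$. By (S), that orbit converges to $\sigma$.

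Let $\xi_j$ run through a countable dense set of ergodic measures, taking each value infinitely often. Let $p^j\in\Lambda_0$ be generic for $\xi_j$.

Apply Theorem 2 with first segment $(p^j,t)$ and $t$ large. It shows that each open set
$$\{x:\|\mathcal E_t(x)-\xi_j\|<1/n\text{ for some }t>n\}$$
is dense. So, on a residual set, $V(x)$ contains every ergodic measure. Such points belong to $I$.

For the entropy, fix an ergodic $\nu\in\mathcal M_1$ and $\theta\in(0,1)$. Use the common construction with $\nu_j=\nu$ and $\ell_j=\theta N_j$. Take $N_j$ so large that also $\ell_j\ge u_j$ and $\|\mathcal E_{\ell_j}(p^j)-\xi_j\|\le1/j$.

The time elapsed before stage $j$, including gaps, is $o(N_j)$. By (10), for $y\in Y$ the empirical measures at the end of stage $j$ and at the end of the next extra block are
$$\nu+o(1)\qquad\text{and}\qquad\frac{\nu+\theta\xi_j}{1+\theta}+o(1).$$
If $g$ is nontrivial, then $\int g\,d\xi_j\ne\int g\,d\nu$ for some $j$. Hence $Y\subset I$.

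The $j$th extra block has length $\theta N_j$ and cost at most $C\theta N_j$, and it follows a stage of length $N_j$. Lemma 7 therefore gives
$$h_{\rm top}(I\cap U)\ge\frac{h(\nu)-C\theta}{1+C\theta},$$
with $C$ independent of $\theta$. Let $\theta\to0$. Ergodic measures outside $\mathcal M_1$ have zero entropy, so the variational principle completes the proof. ∎

## 6. Upper bounds

Fix a slice $A$, and define a seminorm on signed measures by
$$\Phi(\xi)=\sum_j2^{-j}\frac{|\int(g_j-a_j)\,d\xi|}{1+\|g_j-a_j\|_\infty}.$$
It is uniformly continuous on probability measures, and $A=\mathcal M\cap\{\Phi=0\}$. If $x\in R(A)$, then $\Phi(\mathcal E_t(x))\to0$. Taking differences, we get
$$\sup_{0\le u\le v\le t}\Phi\Big(\int_u^v\delta_{x_s}ds\Big)=o(t).\tag{12}$$

We first count segments of small cost. Put
$$\Gamma(\delta,t)=\Big\{x\in\Lambda_0:\kappa(x,t)+\Phi\Big(\int_0^t\delta_{x_s}ds\Big)\le\delta t\Big\}.$$

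**Lemma 9.**

(a) If $A\cap\mathcal P=\emptyset$, there is $\delta>0$ such that $\Gamma(\delta,t)=\emptyset$ for all $t$.

(b) Suppose $A\cap\mathcal P\neq\emptyset$. Let $H>\max_{A\cap\mathcal P}h^*$ and $\varepsilon>0$. There is $\delta>0$ such that every $\Gamma(\delta,t)$ is covered by at most $e^{Ht}$ balls $B_t(\cdot,\varepsilon)$.

*Proof.* Suppose not; in case (a) fix any $\varepsilon>0$. Then there are $\delta_k\to0$ and nonempty $(t_k,\varepsilon)$-separated sets $E_k\subset\Gamma(\delta_k,t_k)$. In case (b) we can take $\#E_k>e^{Ht_k}$. Since $\kappa\ge\log2$, we have $t_k\to\infty$.

For large $k$, apply Lemma 7 to the constant sequence of blocks $(E_k,t_k)$, and call the resulting set $Y_k$. For $y\in Y_k$ the differences $S_{i+1}-S_i$ are bounded. By (6), the forward orbit of $y$ stays away from the singularities. So $V(y)\subset\mathcal M_1$.

By (10), each measure in $V(y)$ is within $C\delta_k$ of the convex hull of $\{\mathcal E_{t_k}(x):x\in E_k\}$. On this hull $\Phi\le\delta_k$. So for any choice of $y^k\in Y_k$ and $\nu_k\in V(y^k)$, every limit point $\mu$ of $(\nu_k)$ lies in $A\cap\mathcal P$. This is a contradiction in case (a).

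In case (b), Lemma 7 gives $h_{\rm top}(Y_k)\ge(H-C\delta_k)/(1+C\delta_k)$. By (E1) we can choose $\nu_k$ with $\liminf h(\nu_k)\ge H$. Then $h^*(\mu)\ge H$, again a contradiction. ∎

An orbit in $R(A)$ may have cost comparable to its length, because of long visits to singularities. The next lemma deals with this by removing a bounded number of visits.

Given $x$ and $\delta$, call a time interval $[u,v]$

- *slow* if $|X(x_s)|\le c_0$ throughout it;
- *cheap* if $x_u\in\Gamma(\delta,\lfloor v-u\rfloor)$.

**Lemma 10.** Given $\delta,\theta>0$, there is $N$ with the following property. Let $x\in R(A)\cap\Lambda_0$. For all large $t$, the interval $[0,t]$ can be cut into at most $N$ intervals so that those which are neither slow nor cheap have total length at most $\theta t$.

*Proof.* Fix an integer $n>L/(\delta\theta)$, and put $N=2^{n+1}$. List the lengths of the components of $\{s\in[0,t]:x_s\notin\Lambda_0\}$ as $\ell_1\ge\ell_2\ge\cdots$, adding zeros if necessary.

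The index sets $\{2^j,\dots,2^{j+1}-1\}$, for $0\le j<n$, are disjoint. So some $k=2^j-1<2^n$ satisfies
$$\ell_{k+1}+\dots+\ell_{2k+1}\le t/n.$$
Remove the $k$ longest components, or all of them if there are fewer. Their closures are slow. At most $k+1$ closed intervals $[u,v]$ remain, and each has $x_u\in\Lambda_0$.

On a remaining interval the speed is at least $c_0e^{-L\ell}$, where $\ell$ is the length of the longest component it contains. Different intervals contain different components. Hence
$$\sum\kappa(x_u,\lfloor v-u\rfloor)\le\frac{Lt}n+2^n\log\frac{2+t}{c_0}.$$
If $[u,v]$ is not cheap, then
$$\delta\lfloor v-u\rfloor<\kappa(x_u,\lfloor v-u\rfloor)+\Phi\Big(\int_u^{u+\lfloor v-u\rfloor}\delta_{x_s}ds\Big).$$
By (12), the remaining intervals that are not cheap have total length at most $Lt/(n\delta)+o(t)$. This is at most $\theta t$ for large $t$. ∎

### Proof of Theorem A(2)

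The claim is clear if $x$ is a singularity. Otherwise we may move $x$ along its orbit into $\Lambda_0$. Take $\delta$ from Lemma 9(a), so that no interval is cheap.

Let $\mu=\lim\mathcal E_{t_k}(x)$ and $\theta>0$. By Lemma 10, at most $N$ slow intervals fill a proportion at least $1-\theta$ of $[0,t_k]$. Pass to a subsequence along which their number and their associated singularities are fixed, and their relative lengths converge.

Consider one with positive limiting relative length. By (S), its empirical measures tend to some $\delta_\sigma$. By (12), $\Phi(\delta_\sigma)=0$. Thus $\mu\{\sigma:\delta_\sigma\in A\}\ge1-\theta$. Let $\theta\to0$. The entropy statement follows from (E1). ∎

### The upper bound in Theorem A(1)

The set $R(A)$ is covered by the singularities and the sets $\phi_q(R(A)\cap\Lambda_0)$, $q\in\mathbb Q$. Bowen entropy is countably stable and invariant under the flow. So it suffices to bound $h_{\rm top}(R(A)\cap\Lambda_0)$.

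Fix $H>\max_{A\cap\mathcal P}h^*$ and $\varepsilon,\theta>0$. Put $H_1=h_{\rm top}(\Lambda)+1$. Take $\delta$ from Lemma 9(b), and then $N$ from Lemma 10. For integer $t$, let $Y_t$ be the set of points admitting a decomposition of $[0,t]$ as in Lemma 10.

For each interval $[u,v]$ of the decomposition, record its type, the integer $\ell=\lfloor v-u\rfloor$, and the integer $\lfloor u/\varepsilon\rfloor$. The number of possible records is polynomial in $t$.

Record also a ball $B_\ell(\cdot,\varepsilon)$ containing $x_u$, taken from a fixed cover that depends only on $\ell$ and the type. The cover can be chosen with at most

- $e^{H\ell}$ balls for a cheap interval, by Lemma 9(b);
- $C(\varepsilon)$ balls for a slow interval, by (S);
- $C(\varepsilon)e^{H_1\ell}$ balls for any other interval.

Two points with the same data are $3\varepsilon$-close at all times in the intervals $[u,u+\ell]$ of the first point. They are therefore $3e^L\varepsilon$-close on all of $[0,t]$. So $Y_t$ is covered by at most $Q(t)e^{(H+\theta H_1)t}$ balls $B_t(\cdot,3e^L\varepsilon)$, for some polynomial $Q$.

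For every $t_0$ we have $R(A)\cap\Lambda_0\subset\bigcup_{t\ge t_0}Y_t$. Hence its Bowen entropy at scale $3e^L\varepsilon$ is at most $H+\theta H_1$. Let $\theta\to0$, then $\varepsilon\to0$, and then let $H$ decrease to $\max_{A\cap\mathcal P}h^*$. This completes the proof of Theorem A. ∎

### Proof of Corollary B

(1) The criterion for $R_g(a)\neq\emptyset$ follows from Theorem A(1) and (2). The inequality "$\ge$" in the formula follows from $h^*=h$ on $\mathcal M_1$.

For the reverse inequality, let $\mu\in\mathcal P$ have $\int g\,d\mu=a\in(a_-,a_+)$. Choose $\nu_n\to\mu$ in $\mathcal M_1$ with $h(\nu_n)\to h^*(\mu)$. Fix two measures in $\mathcal M_1$ whose integrals lie on opposite sides of $a$. Mixing $\nu_n$ with one of them, with weight tending to $0$, makes the integral exactly $a$. The entropies still tend to $h^*(\mu)$.

(2) Apply Theorem A to the slice $\{\mu\}$.

(3) Suppose that all $\delta_\sigma$ lie in $\mathcal P$. Write $\mu\in\mathcal M$ as $(1-s)\nu+s\xi$, with $\nu\in\mathcal M_1$ and $\xi$ carried by the singularities. By convexity $\mu\in\mathcal P$. By concavity $h^*(\mu)\ge(1-s)h(\nu)=h(\mu)$. So Theorem A gives (2).

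If some $\delta_\sigma\notin\mathcal P$, the Hahn–Banach theorem gives $g$ with $g(\sigma)>a_+$. Choose $a\in(a_+,g(\sigma))$ outside the finite set $g(\mathrm{Sing}\cap\Lambda)$. Then $R_g(a)=\emptyset$. But $\Lambda$ contains a horseshoe, and mixing $\delta_\sigma$ with a positive-entropy measure on it shows that the right side of (2) is positive. ∎

## 7. Proof of Theorem C

We use the notation for Lorenz attractors from Section 2. Let $z^\pm=\lim_{x\to0^\pm}P(x,y)$ be the first intersections of the two branches of $W^u(\sigma)$ with $\Sigma$.

A long visit to $\sigma$ forces an orbit to follow one of these branches for a proportional time. We arrange that the branches are generic for a measure of positive entropy. The forced pieces then have the statistics of that measure, although there are very few of them.

**Step 1. Densely, both branches stay away from $\sigma$ in forward time and are generic for one measure $\nu$ with $h(\nu)>0$.**

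By [STW, Theorem A and the proof of Theorem B], after a $C^r$-small perturbation both branches lie in the stable manifold of a periodic orbit. Choose a horseshoe $\Omega\subset\Lambda$ containing this orbit. Let $\nu$ be its measure of maximal entropy. It is ergodic and has full support in $\Omega$, so its generic points are dense in $\Omega$.

Take a small flow box around one point of each branch. Choose the boxes disjoint from each other and from $\Omega$, and so that $W^u(\sigma)$ crosses each only once.

Local stable manifolds vary continuously on $\Omega$. So the exit face of each box contains points arbitrarily close to the branch that lie on stable manifolds of $\nu$-generic orbits. These points can be chosen so that their forward orbits stay close to the union of $\Omega$ and the remaining part of the branch. Such orbits never return to the boxes.

A $C^r$-small perturbation inside the boxes sends each branch through such a point. It does not change $\Omega$ or $\nu$. Geometric Lorenz attractors are $C^r$-open [STVW, Proposition 2.6], so Step 1 follows. We fix such an attractor.

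**Step 2. Excursions.**

Let $T\ge T_0>0$ be the return time to $\Sigma$. Choose $\delta>0$ such that the $f$-orbits of $\pm1$ stay at distance more than $2\delta$ from $0$. Both $P$-orbits of $z^\pm$ equidistribute for the measure induced by $\nu$. So there are $\chi,\bar T>0$ with
$$\frac1k\log(f^k)'(\mp1)\to\chi,\qquad\frac1k\sum_{j<k}T(P^jz^\pm)\to\bar T.$$

Let $z=(x,y)\in\Lambda\cap\Sigma$ with $x\to0^\pm$, and put $S=\log(1/|x|)$. The distance to $W^s_{\rm loc}(\sigma)$ grows at rate $\lambda_3$ near $\sigma$, so
$$T(z)=(1+o(1))S/\lambda_3.$$
The line field $E^{cu}\cap T\Sigma$ is uniformly transverse to the verticals. So $f'(x)$ is comparable to the area expansion on $E^{cu}$ during the return, which is $e^{(\lambda_2+\lambda_3+o(1))T(z)}$. Every vertical segment meets $\Lambda$, so we may integrate in $x$ to get
$$|f(x)\pm1|=e^{-(|\lambda_2|/\lambda_3+o(1))S}.$$

Let $p=p(x)$ be the least $k\ge0$ with $|f^{k+1}(x)-f^k(\mp1)|\ge\delta$. Up to that time these distances grow by a factor at least $\sqrt2$ at each step, so their sum is bounded. The function $\log f'$ is uniformly continuous on $\{|x|\ge\delta\}$. The mean value theorem therefore gives
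$$\log|f(x)\pm1|+\log(f^p)'(\mp1)=o(p).$$
Hence $p=(|\lambda_2|/\chi+o(1))\,T(z)$.

Call $Pz,\dots,P^pz$ the *bound returns* of $z$. They lie in $\{|x|>\delta\}$, and their first coordinates have the same signs as those of $z^\pm,\dots,P^{p-1}z^\pm$. By the bounds on the derivatives of $H$, the sum $\sum_{k<p}d(P^{k+1}z,P^kz^\pm)$ is bounded. Therefore
$$T_b(z):=\sum_{k=1}^pT(P^kz)=(\vartheta+o(1))T(z),\qquad\vartheta=|\lambda_2|\bar T/\chi.\tag{13}$$
For the same reason, the empirical measure of the orbit from $Pz$ to $P^{p+1}z$ tends to $\nu$. So the empirical measure of the whole *excursion*, from $z$ to $P^{p+1}z$, tends to
$$\mu=\frac{\delta_\sigma+\vartheta\nu}{1+\vartheta}.$$
Note that $h(\mu)=\vartheta h(\nu)/(1+\vartheta)>0$.

**Step 3. $\mu\in\mathcal P$.**

Divide $[-1,1]$ into finitely many compact intervals $Q$ of length at most $\delta/4$. By expansion, each $Q$ has a compact subinterval $Q'$ that some iterate $f^{n_Q}$ maps homeomorphically onto a neighbourhood of $0$.

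Let $x>0$ be small and $p=p(x)$. The map $f^{p+1}$ sends $(0,x]$ homeomorphically onto an interval of length at least $\delta$. This interval contains some $Q$ at distance at least $\delta/2$ from $f^p(-1)$. Hence $f^{p+1+n_Q}$ has a fixed point $x'\in(0,x]$ with $f^{p+1}(x')\in Q'$. Since $f'>\sqrt2$, we have $p\le p(x')\le p+2$.

The vertical segment over $x'$ contains a periodic point of $P$. One period of its flow orbit differs from its excursion by a bounded time. As $x\to0$, these periodic measures tend to $\mu$.

**Step 4. $h^*(\mu)=0$.**

Let $\nu_n\in\mathcal M_1$ tend to $\mu$. Each $\nu_n$ is the suspension of a finite $P$-invariant measure $\hat\nu_n$ on $\Lambda\cap\Sigma$, with $\int T\,d\hat\nu_n=1$. Its mass $M_n$ is at most $1/T_0$. By Abramov's formula, $h(\nu_n)=M_n\,h(P,\hat\nu_n/M_n)$.

Fix a small $\varepsilon>0$. Let $\mathcal N=\Lambda\cap\{0<|x|<\rho\}$, with $\rho<\delta$ so small that $T\ge1/\varepsilon$ and $T_b\ge(\vartheta-\varepsilon)T$ on $\mathcal N$. This is possible by (13). Let $\mathcal B$ be the set of bound returns of points of $\mathcal N$.

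The sets $\mathcal B$ and $\mathcal N$ are disjoint, and $P$ is injective. So each point of $\mathcal B$ has a unique representation $P^kz$ with $z\in\mathcal N$ and $1\le k\le p$. Hence
$$\int_{\mathcal B}T\,d\hat\nu_n=\int_{\mathcal N}T_b\,d\hat\nu_n\ge(\vartheta-\varepsilon)\int_{\mathcal N}T\,d\hat\nu_n.$$
The orbit arcs from $\{|x|\ge\rho\}$ to their next return avoid a neighbourhood of $\sigma$. Thus
$$\liminf_n\int_{\mathcal N}T\,d\hat\nu_n\ge\mu(\{\sigma\})=\frac1{1+\vartheta}.$$
It follows that the integral of $T$ outside $\mathcal N\cup\mathcal B$ has upper limit at most $\varepsilon$. Also $\hat\nu_n(\mathcal N)\le\varepsilon$. So $d_n:=\hat\nu_n(\Sigma\setminus\mathcal B)$ satisfies
$$\limsup_nd_n\le\varepsilon(1+1/T_0).$$

Consider the partition of $\Sigma$ into $\mathcal B$, $\{x>0\}\setminus\mathcal B$ and $\{x<0\}\setminus\mathcal B$. Each maximal run of symbols $\mathcal B$ is preceded by a point of $\mathcal N$, whose sign is recorded. The signs within the run are then those of the orbit of $z^+$ or $z^-$. So the two-sided itinerary determines all the signs. These determine the point, because $f$ expands and $H$ contracts the verticals.

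The partition is therefore generating, and its entropy bounds that of $P$. This gives
$$h(\nu_n)\le d_n\log\frac{2eM_n}{d_n}\le d_n\log\frac{2e}{T_0d_n}.$$
Since $\varepsilon$ is arbitrary, $h(\nu_n)\to0$. So $h^*(\mu)=0$. By Theorem A, $G_\mu$ is dense and has zero entropy.

**Step 5. The observable.**

A concave upper semicontinuous function on $\mathcal P$ is the infimum of the functions $\xi\mapsto\int g\,d\xi$ lying above it. So there is $g\in C(\Lambda)$ with
$$h^*(\xi)\le\int g\,d\xi\quad\text{for all }\xi\in\mathcal P,\qquad\int g\,d\mu<h(\mu).$$
By Theorem A, $h_{\rm top}(R_g(a))\le a$ for all $a\in[a_-,a_+]$. Moreover,
$$a_+\ge\max h^*=h_{\rm top}(\Lambda)>\int g\,d\mu.$$
Take $\xi\in\mathcal P$ with $\int g\,d\xi=a_+$, and put $\mu_s=(1-s)\mu+s\xi$. For all small $s>0$, the value $a=\int g\,d\mu_s$ lies in $(a_-,a_+)$, and
$$h_{\rm top}(R_g(a))\le a<h(\mu_s).$$
These values of $a$ fill an open interval. ∎
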